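# Equality and sharp stability in the stochastic Borell–Brascamp–Lieb inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pivovarov and Rebollo Bueno proved a stochastic dominance underlying the Borell–Brascamp–Lieb inequality. We determine its equality cases among all integrable functions. For $s$-concave functions, in the full range $s>-1/n$, we strengthen the inequality by an explicit affine-invariant remainder. In dimensions $n\ge2$ this gives $L^1$ stability with the optimal exponent $2$. The method also gives two-sided estimates for the deficit in Groemer's random polytope inequality. In particular, it improves the Banach–Mazur stability exponent $n+3$ of Ambrus and Böröczky to the optimal value $(n+3)/2$.

## 1. Introduction

Fix $n\ge1$, $s\in\mathbb R$, $\lambda\in(0,1)$ and $N,M\ge n+1$. Throughout, $f,g\ge0$ are functions on $\mathbb R^n$ with finite positive integrals. We write $f_z=\{f>z\}$, $B$ for the open unit ball, and $^*$ for symmetric decreasing rearrangement.

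Sample $N$ independent uniform points $(X_i,Z_i)$ under the graph of $f$. Let $[f]_N$ be the least $s$-concave function with $[f]_N(X_i)\ge Z_i$ for all $i$. (For $s<0$ this is the epigraph definition of [PR2, §6], which is the one used in the proofs there.) Define $[g]_M$ from an independent sample. Put
$$I=\int_{\mathbb R^n}[f]_N\star_{\lambda,s}[g]_M,$$
where
$$(\phi\star_{\lambda,s}\psi)(\xi)=\sup_{\xi=\lambda x+(1-\lambda)y}\big(\lambda\phi(x)^s+(1-\lambda)\psi(y)^s\big)^{1/s}.$$
The mean is geometric if $s=0$, and is $0$ if $\phi(x)\psi(y)=0$. Let $I^*$ be the same random variable for $f^*,g^*$, and set
$$\delta(\alpha)=\mathbb P(I>\alpha)-\mathbb P(I^*>\alpha).$$

### Previous results

The main theorem of Pivovarov and Rebollo Bueno [PR2] states that $\delta\ge0$ when $s>-1/n$, $f,g$ are $s$-concave and $N,M>n+1$. It extends their log-concave result [PR1] and the stochastic Brunn–Minkowski inequality of Paouris and Pivovarov [PP]. Marín Sola [MS] proved related inequalities for quermassintegrals and projection bodies, and observed that the model does not require concavity. I know of no equality or stability theorem for the inequality $\delta\ge0$.

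Figalli, van Hintum and Tiba [FHT] proved sharp stability for the deterministic Borell–Brascamp–Lieb inequality. That problem has different extremizers: every $s$-concave pair $f=g$ is extremal there, whereas we show that the stochastic inequality forces ellipsoidal level sets.

For the convex hull $K_N$ of $N$ uniform points in a convex body $K$ of given volume, Groemer [Gr] proved that exactly the ellipsoids minimize $\mathbb E|K_N|^q$, $q\ge1$. The best stability result I know is due to Ambrus and Böröczky [AB]. For $N=n+1$ they bound the deficit below by a multiple of $(d_{BM}(K,B)-1)^{n+3}$, where $d_{BM}$ is the Banach–Mazur distance. For centrally symmetric $K$ they obtain the exponent $(n+3)/2$.

### New results

**Theorem A (equality).** *For all $s\in\mathbb R$ and all $f,g$, we have $\delta\ge0$. Moreover, $\delta\equiv0$ if and only if there are a matrix $A$ with $|\det A|=1$ and $a,b\in\mathbb R^n$ such that*
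$$f(A\,\cdot+a)=f^*,\qquad g(A\,\cdot+b)=g^*\qquad\text{a.e.}$$

The first assertion follows by the argument of [PR2]; the new part is the characterization. Accordingly, define the distance to the extremizers by
$$\mathcal A=\inf_{|\det A|=1,\ a,b}\left(\frac{\|f(A\cdot+a)-f^*\|_1}{\|f\|_1}+\frac{\|g(A\cdot+b)-g^*\|_1}{\|g\|_1}\right)\le4 .$$

For $s>-1/n$ and $0<z<1$, put
$$(\gamma(z),p)=\begin{cases}(1,\ 1),&s>0,\\ (1-\log z,\ 3/2),&s=0,\\ (z^s,\ 1-2s),&s<0.\end{cases}$$
Let $\Sigma_f=\int(x-\bar x)(x-\bar x)^Tf(x)^p\,dx$, where $\bar x$ is the barycenter of $f^p$. These moments are finite in the situations below. Our remainder is
$$\mathcal R=\left(\frac{\det(\Sigma_f+\Sigma_g)}{\det(\Sigma_{f^*}+\Sigma_{g^*})}\right)^{1/n}-1 .$$

**Theorem B (sharp stability).** *Let $s>-1/n$ and $\Lambda\ge1$. There are $c>0$ and $0<\alpha_0<\alpha_1$, depending only on $n,s,\lambda,N,M,\Lambda$, with the following property. If $f,g$ are $s$-concave and the ratios $\|f\|_1/\|g\|_1$ and $\|f\|_\infty/\|g\|_\infty$ lie in $[\Lambda^{-1},\Lambda]$, then*
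$$\int_{\alpha_0}^{\alpha_1}\delta(\alpha\|f\|_1)\,d\alpha\ge c\min(1,\mathcal R).$$
*If $n\ge2$, then also $\min(1,\mathcal R)\ge c\mathcal A^2$. Hence, for every $q>0$ and some $c_q>0$,*
$$\sup_\alpha\delta(\alpha)\ge c\,\mathcal A^2,\qquad \mathbb EI^q\ge(1+c_q\mathcal A^2)\,\mathbb E(I^*)^q .$$
*The exponent $2$ cannot be lowered for any choice of the parameters with $n\ge 2$.*

Concavity is used only to reduce to the following statement about measurable functions.

**Theorem C.** *Let $s>-1/n$ and $R\ge1$. Suppose that $f,g$ take values in $[0,1]$ and*
$$f,g\ge R^{-1}\ \text{on }R^{-1}B,\qquad f_z,g_z\subset R\gamma(z)B\quad(0<z<1).\tag{1}$$
*Then $\int_{\alpha_0}^{\alpha_1}\delta\ge c\mathcal R$, and $\mathcal R\ge c\mathcal A^2$ if $n\ge2$. The positive constants $c,\alpha_0,\alpha_1$ depend only on $n,s,\lambda,N,M,R$.*

For a convex body $K$ with $|K|=|B|$, let $\mathcal R(K)=(\det\Sigma_{1_K}/\det\Sigma_{1_B})^{1/n}-1$. In terms of isotropic constants this is $L_K^2/L_B^2-1$. Let $\mathcal A(K)=\inf|K\triangle\mathcal E|$, the infimum being over ellipsoids of volume $|B|$.

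**Theorem D (random polytopes).** *Let $n\ge2$, $N\ge n+1$, $q>0$ and $|K|=|B|$. Both*
$$\mathbb E|K_N|^q-\mathbb E|B_N|^q\qquad\text{and}\qquad\sup_\alpha\big[\mathbb P(|K_N|>\alpha)-\mathbb P(|B_N|>\alpha)\big]$$
*lie between $c\mathcal R(K)$ and $C\mathcal R(K)$, with $c,C>0$ depending only on $n,N,q$. Both are at least*
$$c\max\big\{\mathcal A(K)^2,\ (d_{BM}(K,B)-1)^{(n+3)/2}\big\},$$
*and both exponents are optimal.*

We do not optimize the dependence of the constants on $N$ and $M$.

The proofs start from the classical observation that equality under Steiner symmetrization forces the midpoints of parallel chords into a hyperplane [Gr, CCG]. This was made quantitative for simplices in [AB]. We prove an $L^2$ version valid simultaneously for all levels of both functions, and then average over directions using a rearrangement inequality for cubed chord lengths. Moments of inertia were used to follow Steiner symmetrizations in, for example, [Vo].

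## 2. Tools

### The functional

Put $k=N+M$. Indices $i\le N$ belong to $f$, and the others to $g$. Let
$$\mathcal W=\Big\{\mu\in[0,1]^k:\sum_{i\le N}\mu_i=\lambda,\ \sum_{i>N}\mu_i=1-\lambda\Big\},\qquad\mathcal M(\mu,z)=\Big(\sum_i\mu_iz_i^s\Big)^{1/s}.$$
For sample points $(x_i,z_i)$, the sup-convolution is
$$H(\xi)=\max\Big\{\mathcal M(\mu,z):\mu\in\mathcal W,\ \sum_i\mu_ix_i=\xi\Big\},\qquad\max\emptyset=0.$$
Write $J(x,z)=\int H$, so that $I=J(X,Z)$. It has three basic properties.

* **(J1)** $J$ is invariant under separate translations of the two blocks of points. A common linear map $A$ multiplies it by $|\det A|$.
* **(J2)** If $P,Q$ are the convex hulls of the two blocks, then $J$ lies between $\min z_i$ and $\max z_i$ times $|\lambda P+(1-\lambda)Q|$.
* **(J3)** Fix a unit vector $\theta$ and $\omega=(\omega_i)_{i\le k}$, where $\omega_i=(y_i,z_i)\in\theta^\perp\times(0,\infty)$. Then $F_\omega(t)=J((y_i+t_i\theta)_i,z)$ is a seminorm on $\mathbb R^k$.

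The first two are immediate. For (J3), the set $\{H\ge h\}$ is the image of the convex set $\{\mu\in\mathcal W:\mathcal M(\mu,z)\ge h\}$ under $\mu\mapsto\sum\mu_i(y_i+t_i\theta)$. Its volume is convex in $t$ by the Rogers–Shephard theorem on linear parameter systems [RS]. Integrate over $h$; homogeneity follows from (J1).

By (J1), $F_\omega$ is invariant under adding elements of
$$L_\omega=\big\{(\langle v,y_i\rangle+a1_{i\le N}+b1_{i>N})_i:\ v\in\theta^\perp,\ a,b\in\mathbb R\big\}.$$
Call the indices $1,\dots,n,k$ *anchors*. Suppose that $\sigma=\operatorname{vol}_{n-1}\operatorname{conv}(y_1,\dots,y_n)>0$, with $\sigma=1$ when $n=1$. For each $t\in\mathbb R^k$, exactly one element of $L_\omega$ agrees with $t$ at the anchors. Let $\tau(t)$ be $t$ minus this element. Then
$$F_\omega(t)=F_\omega(\tau(t))\ge c(n,\lambda)\,\sigma\,(\min z_i)\,|\tau(t)|_\infty.\tag{2}$$
Indeed, if $t=\tau(t)$, then $\lambda P+(1-\lambda)Q$ contains the simplex $\lambda\operatorname{conv}(y_1,\dots,y_n)+(1-\lambda)y_k\subset\theta^\perp$. It also contains a point at distance at least $\min(\lambda,1-\lambda)|t|_\infty$ from $\theta^\perp$. Now apply (J2). In particular, $\ker F_\omega=L_\omega$.

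### Rearrangement and fibres

Write $\succeq$ for stochastic dominance. We use two standard forms of the Rogers–Brascamp–Lieb–Luttinger inequality.

* **(R1)** [Ch; see also PR2, Theorem 7.1]. Let $G\ge0$ be measurable on $(\mathbb R^d)^k$. Suppose $t\mapsto G((y_i+t_i\theta)_i)$ is even and convex for every unit $\theta$ and all $y_i\in\theta^\perp$. If the $X_i$ are independent and uniform on sets $E_i$, and the $X_i^*$ are independent and uniform on $E_i^*$, then $G(X)\succeq G(X^*)$.
* **(R2)** [BLL]. For real $a_j,b_j$ and nonnegative $\phi_j$ on $\mathbb R^n$, the integral $\iint\prod_j\phi_j(a_jx+b_jw)\,dx\,dw$ does not decrease when every $\phi_j$ is replaced by $\phi_j^*$.

Rearrangement preserves the law of the heights $Z$. Given $Z$, the $X_i$ are uniform on level sets. Thus (R1) gives $I\succeq I^*$, even conditionally on the heights.

Fix $\theta$ and write $X_i=Y_i+T_i\theta$ with $Y_i\in\theta^\perp$, and $\omega_i=(Y_i,Z_i)$. Let $2\ell_f(y,z)$ be the measure of the fibre $\{t:f(y+t\theta)>z\}$. When the fibre is essentially bounded and not null, let $m_f(y,z)$ be its barycenter. Define $\ell_g,m_g$ likewise, and let $\ell_i,m_i$ be the values at $\omega_i$.

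For $i\le N$, the density of $\omega_i$ is $2\ell_f/\|f\|_1$, and similarly for $i>N$. Given $\omega$, the $T_i$ are independent and uniform on their fibres. Let $U_i$ be conditionally independent and uniform on $[-\ell_i,\ell_i]$. Replacing $T$ by $U$ amounts to sampling from the Steiner symmetrals $S_\theta f,S_\theta g$. So (R1), in dimensions $1$ and $n$, gives
$$I=F_\omega(T)\succeq F_\omega(U)\succeq I^*.\tag{3}$$
The first dominance also holds conditionally on $\omega$.

**Lemma 1.** *Let $U$ be uniform on $[-\ell,\ell]$. A uniform point of a bounded subset of $\mathbb R$ of measure $2\ell$ has the law of $T=U+\chi(U)$, with $\chi$ bounded and nondecreasing. For every $T$ of this form:*

(a) $|T|\succeq|U|$;

(b) *$\mathbb EV(T)\ge\mathbb EV(U+\mathbb ET)$ for every convex $V$;*

(c) *$\tilde T=(T+U)/2$ is of the same form, and $\mathbb E\tilde T^2-\mathbb EU^2\ge\frac14(\mathbb ET^2-\mathbb EU^2)\ge0$.*

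*Proof.* The uniform point has density at most $1/(2\ell)$, so its quantile function increases at least as fast as that of $U$. This gives $\chi$. The set $\{u:|u+\chi(u)|\le r\}$ has diameter at most $2r$, which proves (a).

With $m=\mathbb ET=\mathbb E\chi(U)$,
$$V(T)\ge V(U+m)+V'_+(U+m)(\chi(U)-m).$$
Nondecreasing functions of $U$ are nonnegatively correlated, so (b) follows. For the same reason $\mathbb E[U\chi(U)]\ge0$, and (c) follows by expanding the squares. ∎

### Moments of inertia

For a bounded measurable set $E$ with $E^*=rB$, put
$$\operatorname{ex}(E)=\int_E|x|^2dx-\int_{E^*}|x|^2dx=\int_{E\triangle E^*}\big||x|^2-r^2\big|\,dx .$$
This vanishes only if $E=E^*$ a.e. Let $d\theta$ be the uniform probability measure on the sphere.

**Lemma 2.** (a) $\displaystyle\int\!\!\int_{S_\theta E}\langle x,\theta\rangle^2dx\,d\theta\le\frac1n\int_{E^*}|x|^2dx$.

(b) *If $n\ge2$, then $|E\triangle E^*|^2\le4n|B|r^{n-2}\operatorname{ex}(E)$.*

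*Proof.* (a) For $n=1$ this is an identity. For $n\ge2$ we use the rearrangement argument for the X-ray transform (cf. [Ch]). We have
$$12\int_{S_\theta E}\langle x,\theta\rangle^2dx=\int_{\theta^\perp}|E\cap(y+\mathbb R\theta)|^3dy=\iiint1_E(x)1_E(x+a\theta)1_E(x+b\theta)\,da\,db\,dx.$$
Average over $\theta$, and substitute $b=ta$ and $w=a\theta$. The result is
$$\frac2{n|B|}\int_{\mathbb R}\iint1_E(x)1_E(x+w)1_E(x+tw)\,|w|^{2-n}\,dx\,dw\,dt .$$
The weight $|w|^{2-n}$ is radial and nonincreasing. By (R2), the expression does not decrease when $E$ is replaced by $E^*$, and for $E^*$ statement (a) is an identity.

(b) The set $\{x\in rB:r^2-|x|^2<t\}$ has measure at most $\frac n2|B|r^{n-2}t$. With $v=|E^*\setminus E|=\frac12|E\triangle E^*|$, we get
$$\operatorname{ex}(E)\ge\int_0^\infty\big(v-\tfrac n2|B|r^{n-2}t\big)_+dt=\frac{v^2}{n|B|r^{n-2}}.\qquad∎$$

## 3. Proof of Theorem A

We have shown that $\delta\ge0$, and (J1) gives equality for the stated pairs. Suppose now that $\delta\equiv0$. Then each conditional dominance in Section 2 is almost surely an equality of conditional laws. To see this, take expectations of a bounded strictly increasing function.

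*Normalization.* Given the heights, $I^*$ is bounded. So for almost all heights, (J2) shows that $|\operatorname{conv}(x_1,\dots,x_{n+1})|$ is bounded on the product of the conditional supports of the $X_i$. If the support of $X_1$ were unbounded, with a limiting direction $u$, then $\det(u,x_3-x_2,\dots,x_{n+1}-x_2)$ would vanish on a set of positive measure. This is impossible. Hence almost every $f_z$ is essentially bounded, and likewise almost every $g_z$.

Choose a weight $w(z)>0$ such that the measures
$$d\pi_f=\Big(\int_0^{f(x)}w\Big)dx,\qquad d\pi_g=\Big(\int_0^{g(x)}w\Big)dx$$
have finite mass and second moments. By (J1) we may assume that both have barycenter $0$ and that $\int xx^Td(\pi_f+\pi_g)$ is a multiple of the identity.

*The fibres are centered.* Fix $\theta$. For almost every $\omega$, Lemma 1(b), applied in each coordinate, gives
$$0=\mathbb EF_\omega(T)-\mathbb EF_\omega(U)\ge\mathbb E\Big[\tfrac12F_\omega(U+m)+\tfrac12F_\omega(U-m)-F_\omega(U)\Big].$$
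The integrand is continuous and nonnegative, and equals $F_\omega(m)$ at $U=0$. Thus $m\in L_\omega$. Fixing typical anchors and using Fubini's theorem, we find $v\in\theta^\perp$ and $a,b\in\mathbb R$ such that $m_f=\langle v,y\rangle+a$ and $m_g=\langle v,y\rangle+b$ on almost all non-null fibres. By the normalization, and then by integration along fibres,
$$\begin{aligned}0&=\int\langle x,\theta\rangle(\langle v,x\rangle+a)\,d\pi_f+\int\langle x,\theta\rangle(\langle v,x\rangle+b)\,d\pi_g\\&=\int(\langle v,x\rangle+a)^2d\pi_f+\int(\langle v,x\rangle+b)^2d\pi_g .\end{aligned}$$
Hence $m=0$ almost surely.

*The fibres are intervals.* The function $G(t)=\mathbb EF_\omega(t,U_2,\dots,U_k)$ is even and convex. Almost surely $y_2,\dots,y_{n+1}$ are affinely independent, so $e_1\notin L_\omega$. The second-difference argument just used then gives $G(t)>G(0)$ for $t\ne0$. Thus $G$ is strictly increasing in $|t|$. By Lemma 1,
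$$\mathbb EF_\omega(T)\ge\mathbb EG(T_1)\ge\mathbb EG(U_1)=\mathbb EF_\omega(U).$$
Equality forces $|T_1|$ to have the law of $|U_1|$. So the fibre is $[-\ell_1,\ell_1]$ up to a null set.

We have shown that, for every $\theta$, $f_z=S_\theta f_z$ up to a null set for almost every $z$. Lemma 2(a) now yields $\int w(z)\operatorname{ex}(f_z)\,dz\le0$. Therefore $f=f^*$ a.e. The same argument applies to $g$. ∎

## 4. Proof of Theorem C

In this section $c,C$ denote positive constants depending only on $n,s,\lambda,N,M,R$. The function $\gamma\ge1$ is nonincreasing, and since $ns>-1$,
$$\int_0^1\gamma^n\,dz<\infty,\qquad z^{p-1}\le C\gamma(z)^{-2},\qquad\int_0^1z^{1-p}\gamma^{n-2}\,dz<\infty.\tag{4}$$

The functions $f^*,g^*$ also satisfy (1). By (1) and (4), all four matrices $\Sigma$ lie between $c\,\mathrm{Id}$ and $C\,\mathrm{Id}$. After a common volume-preserving linear map and a bounded increase of $R$, we may assume that
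$$\Sigma_f+\Sigma_g=\kappa\,\mathrm{Id},\qquad\Sigma_{f^*}+\Sigma_{g^*}=\kappa^*\mathrm{Id}.$$
Then $\mathcal R=(\kappa-\kappa^*)/\kappa^*$ and $c\le\kappa^*\le C$.

We have $\sum\mu_i\gamma(z_i)=\gamma(\mathcal M(\mu,z))$. So if $|x_i|\le r\gamma(z_i)$ for all $i$, then $\{H\ge h\}\subset r\gamma(h)\overline B$, and $J\le Cr^n$. Consequently, whenever all fibres of $\omega$ are nonempty,
$$F_\omega(t)\le C|t|_\infty,\qquad\text{and also}\qquad I,I^*\le C.\tag{5}$$

Let $\beta>0$ be a constant, small enough for the requirements below. Put $J_\beta=\max(J,\beta)$ and $V_\omega=\max(F_\omega,\beta)$. With expectations conditional on $\omega$, define
$$D=\int_\beta^\infty\delta,\qquad D_\omega=\mathbb EV_\omega(T)-\mathbb EV_\omega(U),\qquad\Psi_\omega(h)=\mathbb EV_\omega(U+h)-\mathbb EV_\omega(U).$$
The function $\Psi_\omega$ is even and convex, and vanishes at $0$. By (3) and Lemma 1(b),
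$$D\ge\mathbb ED_\omega,\qquad D_\omega\ge\Psi_\omega(m)\ge0.\tag{6}$$
We shall prove $\kappa-\kappa^*\le CD$. By (5), this gives the first claim with $\alpha_0=\beta$.

Set $z_0=1/R$, $r_0=1/(2R)$, and
$$\Omega=(\theta^\perp\cap r_0B)\times(z_0/2,z_0).$$
On $\Omega$ we have $r_0\le\ell_i\le C$ and $|m_i|\le C$, and the density of $\omega_i$ is at least $c$.

### Step 1. Barycenters over $\Omega$ are nearly affine

**Lemma 3.** *Let $W$ be uniform on the unit ball $K$ of a norm on $\mathbb R^j$, and let $0\le b\le1$. Then*
$$\mathbb E\max(\|W+h\|,b)-\mathbb E\max(\|W\|,b)\ge\frac{\min(1,\|h\|^2)}{72j}.$$

*Proof.* The left side is convex in $h$ and vanishes at $0$, so we may assume $0<t=\|h\|\le1$. For every $\alpha$ we have $\mathbb P(\|W+h\|\le\alpha)\le\min(1,\alpha^j)=\mathbb P(\|W\|\le\alpha)$. So the left side is at least $\int_1^\infty\mathbb P(\|W+h\|>\alpha)\,d\alpha$.

Let $l=\lceil2/t\rceil\le3/t$. Then $|K|=|(K+lh)\setminus K|\le l\,|(K+h)\setminus K|$. Also $(1+\frac t{12j})^j-1\le\frac t6$. Therefore
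$$\mathbb P\Big(\|W+h\|>1+\frac t{12j}\Big)\ge\frac t3-\frac t6,$$
which proves the lemma. ∎

Fix a constant $c_0>0$ such that $\sigma\ge c_0$ for at least half, in measure, of the anchor values in $\Omega^{n+1}$. Let $\omega\in\Omega^k$ have such anchors. Identify the range of $\tau$ with $\mathbb R^j$, $j=k-n-1$. The linear map $\tau$ has norm at most $C$. By (2) and (5), $F_\omega$ is a norm on $\mathbb R^j$ comparable to $|\cdot|_\infty$.

With probability at least $c$, the anchor coordinates of $U$ are so small that $|U-\tau(U)|_\infty\le r_0/2$. Given such coordinates, $\tau(U)$ is uniform on a box of volume at most $C$ containing $[-r_0/2,r_0/2]^j$. Choose a constant $r>0$ such that $\{F_\omega\le r\}\subset\mathbb R^j$ lies in this cube. That ball has volume at least $c$. Hence the law of $\tau(U)$ is at least $c$ times the uniform law on the ball.

Now
$$\Psi_\omega(m)=\mathbb E\big[\tfrac12V_\omega(U+m)+\tfrac12V_\omega(U-m)-V_\omega(U)\big],$$
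where the integrand is nonnegative and depends only on $\tau(U)$ and $\tau(m)$. Require $\beta\le r$. Since $|\tau(m)|\le C$, Lemma 3 for the norm $F_\omega/r$ gives
$$\Psi_\omega(m)\ge c|\tau(m)|^2.$$

By (6), there is an admissible choice of anchors for which the integral of $|\tau(m)|^2$ over the remaining variables in $\Omega^j$ is at most $CD$. These anchors determine $v\in\theta^\perp$ and $a,b\in\mathbb R$, all bounded by $C$. Put
$$h_f=m_f-\langle v,y\rangle-a,\qquad h_g=m_g-\langle v,y\rangle-b.$$
The indices $n+1$ and $N+1$ are not anchors, so
$$\int_\Omega(h_f^2+h_g^2)\le CD.\tag{7}$$

### Step 2. The effect of one point at an arbitrary height

Primes denote the coordinates $2,\dots,k$.

**Lemma 4.** *There is a probability measure $\nu$ on $(r_0B\times(z_0/2,z_0))^{k-1}$, with density at most $C$ and invariant under the diagonal action of $O(n)$, such that the following holds for all small enough $\beta$. For $0<z<1$, the function*
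$$\Phi_z(x)=\int J_\beta((x,x'),(z,z'))\,d\nu(x',z')$$
*is convex and radial, $\Phi_z(x)=\varphi_z(|x|)$, and $\varphi_z'(r)\ge c\min(r,1)/\gamma(z)$.*

*Proof.* Put $\rho=r_0/3$ and let $0<\eta\le\rho$. Set $\zeta_2=0$. Independently, take $\zeta_3,\dots,\zeta_k$ uniform in $\eta B$, $\xi$ uniform in $2\rho B$, and $z_2,\dots,z_k$ uniform in $(z_0/2,z_0)$. Let $\nu$ be the law of $(\xi+\zeta_i,z_i)_{i\ge2}$.

By (J1), $\Phi_z(x)=\mathbb E\Phi^0(x-\xi)$, where
$$\Phi^0(x)=\mathbb EJ_\beta((x,\zeta'),(z,z')).$$
The function $\Phi^0$ is radial by (J1) and convex by (J3). We first show that
$$\Phi^0(x)-\Phi^0(0)\ge c/\gamma(z)\qquad\text{for }|x|=\rho.\tag{8}$$

Let $P_0=\operatorname{conv}(\zeta_2,\dots,\zeta_N)$, $P=\operatorname{conv}(P_0,x)$ and $Q=\operatorname{conv}(\zeta_{N+1},\dots,\zeta_k)$. Since $|P|\ge|\det(x,\zeta_3,\dots,\zeta_{n+1})|/n!$, there is $c_1>0$ independent of $\eta$ such that
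$$\tfrac{z_0}2\lambda^n\,\mathbb E|P|\ge3c_1\eta^{n-1}.$$
Fix $\eta$ with $|B|\eta\le c_1$, and require $\beta\le c_1\eta^{n-1}$. Since $|P_0|\le|B|\eta^n$, we also get $\mathbb E(|P|-|P_0|)\ge c$.

*Case $z\ge z_0/2$.* By (J2), $\Phi^0(x)\ge3c_1\eta^{n-1}$, while $\Phi^0(0)\le|B|\eta^n+\beta\le2c_1\eta^{n-1}$. This gives (8).

*Case $z<z_0/2$.* Let $H_x,H_0$ be the sup-convolutions with the first point at $x$ and at $0$. At $0$ the first point is redundant, since it lies directly below the second. So $H_x\ge H_0$. Moreover, $H_0\ge z_0/2$ on $\lambda P_0+(1-\lambda)Q$, and $H_0=0$ elsewhere.

Put $\varepsilon=1/(2\gamma(z))$ and consider the convex set
$$P_1=\{tx+(1-t)w:w\in P_0,\ 0\le t\le\varepsilon\}.$$
Each point of $\lambda P_1+(1-\lambda)Q$ is represented by some $\mu\in\mathcal W$ with $\mu_1\le\varepsilon$. If $s\le0$, the corresponding mean satisfies $\gamma(\mathcal M)\le\frac12+\gamma(z_0/2)$. If $s>0$, it satisfies $\mathcal M^s\ge\frac12(z_0/2)^s$. In either case $H_x\ge c$ on that set. By monotonicity of mixed volumes,
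$$\int(H_x-H_0)\ge c\big(|\lambda P_1+(1-\lambda)Q|-|\lambda P_0+(1-\lambda)Q|\big)\ge c\lambda^n(|P_1|-|P_0|).$$
The set $P\setminus P_1$ lies in the image of $P\setminus P_0$ under the homothety with center $x$ and ratio $1-\varepsilon$. Hence
$$|P_1|-|P_0|\ge\varepsilon(|P|-|P_0|).$$

For small $\beta$, the event $\frac{z_0}2(1-\lambda)^n|Q|\ge\beta$ has probability at least $\frac12$, and it is independent of $P_0$. On this event $J_\beta=J$ for both configurations. Off it, the difference of the two values of $J_\beta$ is still nonnegative. Taking expectations proves (8).

Finally, the distributional Laplacian of a radial convex function $\varphi(|x|)$ is a nonnegative measure giving $r\overline B$ the mass $n|B|r^{n-1}\varphi'(r+)$. By (8), $\Delta\Phi^0(\rho\overline B)\ge c/\gamma(z)$. So for $|x|<\rho$ the density of $\Delta\Phi_z$ is
$$\frac{\Delta\Phi^0(x+2\rho B)}{|2\rho B|}\ge\frac c{\gamma(z)}.$$
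Thus $\varphi_z'(r)\ge cr/\gamma(z)$ for $r<\rho$. Convexity gives the claim for larger $r$. ∎

We now fix $\beta$ small enough for Step 1, for Lemma 4, and for Lemma 4 with the two blocks exchanged.

### Step 3. All fibres

Let $\omega_1=(y_1,z_1)$ be any point with $\ell_f(\omega_1)>0$, and let $\omega'\in\Omega^{k-1}$. For $i\ge2$, let $h_i$ be $h_f(\omega_i)$ or $h_g(\omega_i)$, according to the block of $i$. Couple $T_1$ with $U_1$ as in Lemma 1, and put
$$\hat T=T_1-\langle v,y_1\rangle-a,\qquad\tilde T=\tfrac12(\hat T+U_1).$$
Lemma 1(b) and invariance under $L_\omega$ give $\mathbb EV_\omega(T)\ge\mathbb EV_\omega(\hat T,U'+h')$. The point $(\tilde T,U')$ is the midpoint of $(\hat T,U'+h')$ and $(U_1,U'-h')$. By convexity,
$$2\big[\mathbb EV_\omega(\tilde T,U')-\mathbb EV_\omega(U)\big]\le D_\omega+\Psi_\omega(0,h')\le D_\omega+C|h'|^2.\tag{9}$$

To justify the last inequality, fix $i\ge2$. By (5), $\Psi_\omega(te_i)$ is the average of a $C$-Lipschitz function over $[t-\ell_i,t+\ell_i]$. Its derivative is therefore $C/r_0$-Lipschitz. It is even and vanishes at $0$, so it is at most $Ct^2$. Convexity then gives $\Psi_\omega(0,h')\le k^{-1}\sum_{i\ge2}\Psi_\omega(kh_ie_i)\le C|h'|^2$.

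Next integrate the bracket in (9) over $\omega'\in\Omega^{k-1}$. The points $(y_i+U_i\theta,z_i)_{i\ge2}$ are then distributed according to a measure $\pi$ whose density on the support of $\nu$ is $\prod_{i\ge2}(2\ell_i)^{-1}\ge c$. So for a small constant $c$, the measure $\pi-c\nu$ is nonnegative and invariant under reflection in $\theta^\perp$. It follows that
$$t\mapsto\int J_\beta((y_1+t\theta,x'),(z_1,z'))\,d(\pi-c\nu)$$
is even and convex. By Lemma 1(a), its expectation at $\tilde T$ is at least its expectation at $U_1$. Hence the integrated bracket is at least
$$c\,\mathbb E\big[\Phi_{z_1}(y_1+\tilde T\theta)-\Phi_{z_1}(y_1+U_1\theta)\big].\tag{10}$$

Both arguments in (10) have norm at most $C\gamma(z_1)$. On that ball, Lemma 4 shows that $\Phi_{z_1}(x)-c\gamma(z_1)^{-2}|x|^2$ is nondecreasing in $|x|$ for a small constant $c$. By Lemma 1(a), Lemma 1(c) and (4), the quantity (10) is at least
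$$c\gamma(z_1)^{-2}\big(\mathbb E\tilde T^2-\mathbb EU_1^2\big)\ge c'z_1^{p-1}\big(\mathbb E\hat T^2-\mathbb EU_1^2\big).$$

Now integrate against $2\ell_f(\omega_1)\,d\omega_1$, and use (6), (7) and (9). The layer-cake formula gives
$$\int(\langle x,\theta-v\rangle-a)^2f^p\,dx-\int\langle x,\theta\rangle^2(S_\theta f)^p\,dx\le CD.\tag{11}$$
Exchanging the blocks in this step gives (11) for $g$, with the same $v$ and with $b$ in place of $a$.

### Step 4. Averaging over directions

The first integrals in the two versions of (11) have sum at least
$$(\theta-v)^T(\Sigma_f+\Sigma_g)(\theta-v)=\kappa(1+|v|^2)\ge\kappa.$$
Thus, for every $\theta$,
$$\kappa-\int\langle x,\theta\rangle^2\big((S_\theta f)^p+(S_\theta g)^p\big)dx\le CD.$$
By Lemma 2(a), applied at each level, the average of this integral over $\theta$ is at most $\kappa^*$. Therefore $\kappa-\kappa^*\le CD$.

Finally, let $n\ge2$. Translate $f$ and $g$ so that $f^p$ and $g^p$ have barycenter $0$. Then
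$$n(\kappa-\kappa^*)=\int_0^1pz^{p-1}\big(\operatorname{ex}(f_z)+\operatorname{ex}(g_z)\big)dz.$$
The ball $f_z^*$ has radius at most $R\gamma(z)$. By Lemma 2(b), the Cauchy–Schwarz inequality and (4),
$$\|f-f^*\|_1^2=\Big(\int_0^1|f_z\triangle f_z^*|\,dz\Big)^2\le C\int_0^1z^{1-p}\gamma^{n-2}dz\int_0^1z^{p-1}\operatorname{ex}(f_z)\,dz\le C\mathcal R .$$
The same holds for $g$, so $\mathcal A^2\le C\mathcal R$. ∎

## 5. Proof of Theorem B

Constants now depend on $n,s,\lambda,N,M,\Lambda$. By a common rescaling of space and height, assume $\|f\|_1=\max(\|f\|_\infty,\|g\|_\infty)=1$.

**The shape of an $s$-concave function.** Let $\phi=f/\|f\|_\infty$, let $K=\phi_{1/2}$, and choose $x_0$ with $\phi(x_0)>3/4$. If $\phi(x)>z$ and $t=c/\gamma(z)$ with $c$ small, then $\phi((1-t)x_0+tx)>1/2$. For $s\le0$ this follows from $\gamma(3/4)+c<\gamma(1/2)$, and for $s>0$ from $\frac34(1-c)^{1/s}>\frac12$. Hence
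$$\phi_z-x_0\subset C\gamma(z)(K-x_0),\qquad\tfrac12|K|\le\|\phi\|_1\le C|K|.$$
Apply John's theorem to the convex set $K$. After translating $f$, we obtain a centered ellipsoid $\mathcal E_f$ with
$$c\le|\mathcal E_f|\le C,\qquad f\ge c\ \text{on }\mathcal E_f,\qquad f_z\subset C\gamma(z)\mathcal E_f .$$
The same holds for $g$ with an ellipsoid $\mathcal E_g$. Thus $f^*,g^*$ satisfy (1) with $R\le C$. In particular, $I^*\le C_1$ for some constant $C_1\ge1$, and $\det(\Sigma_{f^*}+\Sigma_{g^*})\le C$.

**Two cases.** After a common volume-preserving linear map, $\mathcal E_f$ is a ball. Let $\rho$ be the longest semiaxis of $\mathcal E_g$.

With probability at least $c$, independently of $\rho$, all heights exceed $c$, the hull $P$ contains a ball of radius $c$, and $Q$ has diameter at least $\rho$. Indeed, it suffices that the sample points lie over fixed small subsets of $B$, transported linearly to the respective ellipsoids, at heights in a fixed interval. On this event $I\ge c\rho$ by (J2). Also $\det(\Sigma_f+\Sigma_g)\ge c\rho^2$.

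If $\rho$ exceeds a large enough constant, it follows that $\delta\ge c$ on $[C_1,C_1+1]$ and that $\mathcal R\ge1$. Both main inequalities then hold. Otherwise, $f,g$ satisfy (1) with $R\le C$, and Theorem C applies. Choose $[\alpha_0,\alpha_1]$ to cover both cases. The moment inequality follows from
$$\mathbb EI^q-\mathbb E(I^*)^q=\int_0^\infty q\alpha^{q-1}\delta(\alpha)\,d\alpha\qquad\text{and}\qquad I^*\le C_1.$$

**Optimality.** We need an upper bound for the deficit.

**Lemma 5.** *Let $n\ge2$, $f=1_K$ and $g=1_B$, where $K$ is bounded and $|K|=|B|$. Then $\sup_\alpha\delta(\alpha)\le C\operatorname{ex}(K)$.*

*Proof.* Here the heights are independent of the positions. Write $1_K=1_B+(1_K-1_B)$ and expand the joint density of $X_1,\dots,X_N$. Terms with at least two factors $1_K-1_B$ contribute at most $C|K\triangle B|^2$ to $\delta(\alpha)$. By Lemma 2(b), this is at most $C\operatorname{ex}(K)$.

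The linear terms sum to $N|B|^{-1}\int(1_K-1_B)\psi$. Here $\psi(x)$ is the probability that $J>\alpha$ when $X_1=x$ and all other positions are uniform in $B$. By (J1), $\psi$ is radial. Translating $X_1$ by $h$ has the same effect as translating $X_2,\dots,X_N$ by $-h$, which changes their law by at most $C|h|$ in total variation. So $\psi$ is $C$-Lipschitz, uniformly in $\alpha$. Subtracting its value on the unit sphere, we obtain
$$\Big|\int(1_K-1_B)\psi\Big|\le C\int_{K\triangle B}\big||x|-1\big|\,dx\le C\operatorname{ex}(K).\qquad∎$$

Take $K=\operatorname{diag}(e^t,e^{-t},1,\dots,1)B$ with $t>0$ small. The functions $1_K,1_B$ are $s$-concave for every $s$, and Lemma 5 gives $\sup\delta\le Ct^2$. Since $I$ is bounded, the moment deficits are also $O(t^2)$.

The overlap of translates of two origin-symmetric convex bodies is largest when they are concentric. So the triangle inequality gives
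$$\mathcal A\ge|K\triangle B|/|B|\ge ct.$$
The exponent $2$ is therefore optimal. ∎

## 6. Proof of Theorem D

**Comparison with $\mathcal R(K)$.** By affine invariance and John's theorem, we may assume that $f=1_K$ satisfies (1) with $\gamma=1$ and $R=R(n)$. Run Section 4 with $p=1$, $k=N$ and $J=|\operatorname{conv}(x_1,\dots,x_N)|$, treating the heights as dummy variables. The only changes are the following.

* The second block, the function $g$, the parameter $b$ and the last anchor are omitted. Thus $j=N-n$.
* Properties (J2) and (2) hold without the height factors, with $P$ in place of $\lambda P+(1-\lambda)Q$.
* In Lemma 4, the argument of the first case applies to every $z$.

We obtain
$$\int_\beta^{|B|}\big[\mathbb P(|K_N|>\alpha)-\mathbb P(|B_N|>\alpha)\big]\,d\alpha\ge c\mathcal R(K).$$
The integrand is nonnegative for every $\alpha$ by (R1), so this gives both lower bounds.

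Now position $K$ so that its centroid is $0$ and $\Sigma_{1_K}$ is a multiple of the identity. Then $\operatorname{ex}(K)=\mathcal R(K)\int_B|x|^2dx$. The proof of Lemma 5 applies unchanged to the present $J$. Together with $|K_N|\le|B|$, it gives both upper bounds.

**Distances.** Lemma 2(b) gives $\mathcal A(K)^2\le C\mathcal R(K)$. For the Banach–Mazur distance, let $0<\varepsilon\le\frac12$.

* If $K\not\supset(1-\varepsilon)B$, then $K$ misses a cap of height $\varepsilon/2$ of the ball $(1-\varepsilon/2)B$.
* If $K\supset(1-\varepsilon)B$ and $K$ contains a point of norm $1+\varepsilon$, then $K\setminus(1+\varepsilon/2)B$ contains a cone of height $\varepsilon/2$ and base radius $\sqrt\varepsilon/8$.

In either case $K\triangle B$ contains a set of volume at least $c\varepsilon^{(n+1)/2}$ on which $\big||x|^2-1\big|\ge\varepsilon/2$. So $\operatorname{ex}(K)<c\varepsilon^{(n+3)/2}$ implies $d_{BM}(K,B)\le\frac{1+\varepsilon}{1-\varepsilon}$. Since $d_{BM}(K,B)\le n$ always, we get
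$$(d_{BM}(K,B)-1)^{(n+3)/2}\le C\mathcal R(K).$$

**Optimality.** By the proof of Lemma 5, both deficits are at most $C\operatorname{ex}(K)$, whatever the position of $K$.

Remove a cap of height $\varepsilon$ from $B$ and dilate to restore the volume. Then
$$\operatorname{ex}(K)\le C(\varepsilon^{(n+3)/2}+\varepsilon^{n+1})\le C\varepsilon^{(n+3)/2}.$$
The boundary of $K$ contains a segment of length $c\sqrt\varepsilon$. A body of bounded diameter lying between homothetic ellipsoids of ratio $1+t$, with $t\le1$, has boundary segments of length at most $C\sqrt t$. Hence $d_{BM}(K,B)-1\ge c\varepsilon$, and the exponent $(n+3)/2$ is optimal.

Next, let $K$ have volume $|B|$ and radial function proportional to $1+tY$, where $Y=\operatorname{Re}(x_1+ix_2)^4$. For small $t>0$ this body is convex, $\operatorname{ex}(K)=O(t^2)$ and $\mathcal A(K)=O(t)$. An ellipsoid within symmetric difference $O(t)$ of $B$ has radial function $1+Y_2+O(t^2)$, where $Y_2$ is a sum of spherical harmonics of degree at most $2$. Since $Y$ is orthogonal to these, integrating the difference of the radial functions against $Y$ gives $\mathcal A(K)\ge ct$. So the exponent $2$ is optimal. ∎
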